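\documentclass[reqno,11pt]{amsart}
\usepackage{natbib,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathsf a}\newcommand{\B}{\mathsf b}
\newcommand{\C}{\mathsf c}\newcommand{\D}{\mathsf d}
\newcommand{\bt}{{\boldsymbol\tau}}\newcommand{\be}{{\boldsymbol\eta}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}\newcommand{\ph}{\varphi}

\title[Large deviations for the stationary open WASEP]{Large deviations for the stationary distribution of the weakly asymmetric exclusion process with strong or weak reservoirs}
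\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the large deviation principle for the density profile under the stationary distribution of the open weakly asymmetric simple exclusion process. The field can take any nonzero value, and each reservoir can be in strong or in weak contact with the system. The rate function is an explicit extremum over monotone functions. When the current flows against the density gradient, it can fail to be differentiable. For strong contacts with densities $\rho_0<\rho_1$ bounded away from $0$ and $1$, we show that these Lagrangian phase transitions begin at the field $4/(\rho_1-\rho_0)+O(1)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weakly asymmetric simple exclusion process}

The open exclusion process is a Markov chain on configurations $\bt=(\tau_1,\dots,\tau_L)\in\Omega_L=\{0,1\}^L$, where $\tau_n=1$ means that site $n$ holds a particle. A particle jumps to a vacant right neighbor at rate $1$ and to a vacant left neighbor at rate $q$. Site $1$ is filled at rate $\alpha$ and emptied at rate $\gamma$. Site $L$ is emptied at rate $\beta$ and filled at rate $\delta$. We take all rates positive, so there is a unique stationary distribution $\mu_L$. The process is weakly asymmetric (WASEP) when $1-q$ is of order $1/L$.

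The large deviation rate function of the density profile under $\mu_L$ is the free energy of this nonequilibrium system. \citet{ED04} computed it from a matrix product representation in the case when the field and the reservoirs push particles in the same direction. Their series diverges when the field drives the current towards the denser reservoir. In that regime \citet{BDGJL10,BDGJL11} studied the macroscopic quasi-potential and discovered that it has corners when the field is large. They called these corners Lagrangian phase transitions.

Three problems remain. The first is to derive the free energy from $\mu_L$ in the regime of these transitions. The second is to find it when the boundary rates are of order $1/L$; to our knowledge this has been done only without a field \citep{DHS21,BEL21}. The third is to find how large the field must be for a transition to occur. We solve the first two, and for strong contacts we solve the third up to a bounded additive error.

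The method comes from \citet{Bry24}. He showed that Jackson derivatives act with nonnegative coefficients on the fractions $z^j/(z;q)_n$, so that the numerators of the two-layer weights remain positive after the defining series has diverged. We use such positivity as a stability estimate. It allows us to round the parameters of the model at the cost of a factor $e^{o(L)}$ in each stationary probability. At the rounded parameters we obtain positive sums whose asymptotics can be computed.

\subsubsection{Scaling assumptions}
The rates depend on $L$. We assume throughout that they are bounded, and that as $L\to\infty$,
\begin{equation}\label{scaling}
\begin{gathered}
L\log(1/q)\to E\in(0,\infty),\qquad
\frac{\alpha}{\alpha+\gamma}\to\rho_0\in(0,1),\qquad
\frac{\delta}{\beta+\delta}\to\rho_1\in(0,1),\\
L(\alpha+\gamma)\to\kappa_0\in(0,\infty],\qquad
L(\beta+\delta)\to\kappa_1\in(0,\infty].
\end{gathered}
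\end{equation}
A contact is \emph{strong} if its $\kappa_i$ is infinite and \emph{weak} otherwise. Negative fields reduce to positive ones by reflecting the interval and rescaling time.

Let $a,b>0$ and $c,d\in(-1,0)$ be the usual parameters, determined by
\begin{equation}\label{param}
\alpha=\frac{1-q}{(1+a)(1+c)},\quad \gamma=-ac\,\alpha,\qquad
\beta=\frac{1-q}{(1+b)(1+d)},\quad \delta=-bd\,\beta .
\end{equation}
They converge to the numbers $\A,\B>0$ and $\C,\D\in[-1,0)$ that solve
\[
-\A\C=\frac{1-\rho_0}{\rho_0},\quad (1+\A)(1+\C)=\frac{E}{\kappa_0\rho_0},\qquad
-\B\D=\frac{\rho_1}{1-\rho_1},\quad (1+\B)(1+\D)=\frac{E}{\kappa_1(1-\rho_1)} .
\]
We put
\[
\lambda_0=-\log\A,\qquad \lambda_1=\log\B,\qquad
\sigma_0=-\tfrac1E\log|\C|,\qquad \sigma_1=-\tfrac1E\log|\D| .
\]
At a strong contact, $\sigma_i=0$ and $\lambda_i=\log(\rho_i/(1-\rho_i))$. At a weak contact, $\sigma_i>0$.

\subsection{Notation}
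We write $(z;q)_n=(1-z)(1-qz)\cdots(1-q^{n-1}z)$, with $n=\infty$ allowed. For real $p$ let
\[
h(p)=p\log|p|+(1-p)\log|1-p| .
\]
This function is convex on $[0,1]$. On each of $(-\infty,0]$ and $[1,\infty)$ it is concave and nonnegative.

Let $\cM$ be the set of measurable profiles $\rho:[0,1]\to[0,1]$, modulo null sets, with the distance
\[
\|\rho-\tilde\rho\|_*=\max_{x}\Big|\int_0^x(\rho-\tilde\rho)\Big| .
\]
This is a compact space, and its convergence is weak convergence. The profile of $\bt\in\Omega_L$ is $\pi_\bt(x)=\tau_{\lceil Lx\rceil}$.

We use Mogulskii's theorem and Varadhan's lemma \citep[Theorems 5.1.2 and 4.3.1]{DZ98}. The first says that for uniformly distributed $\bt$, the profile $\pi_\bt$ satisfies the large deviation principle in $\cM$ with speed $L$ and rate function $\log2+\int_0^1h(\rho)$.

\subsection{The rate function}
There are three regimes, according to the value of
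\[
\bar p=\frac{\lambda_1-\lambda_0}{E(1+\sigma_0+\sigma_1)} .
\]
In each of them, let $\cA$ be the set of absolutely continuous functions $\ph$ on $[0,1]$ that satisfy the conditions in the corresponding row:
\[
\begin{array}{llll}
\text{fan, }\bar p<0: & \ph'\le0, & \ph(0)-\lambda_0\le0, & \lambda_1-\ph(1)\le0;\\[2pt]
\text{uphill, }0\le\bar p\le1: & 0\le\ph'\le E, & 0\le\ph(0)-\lambda_0\le E\sigma_0, & 0\le\lambda_1-\ph(1)\le E\sigma_1;\\[2pt]
\text{reverse, }\bar p>1: & \ph'\ge E, & \ph(0)-\lambda_0\ge E\sigma_0, & \lambda_1-\ph(1)\ge E\sigma_1 .
\end{array}
\]
The contacts contribute the continuous functions
\[
\cB_0(v)=\int_0^{\sigma_0}\log\frac{|1-\A e^{v-Ex}|}{1+e^{v-Ex}}\,dx,\qquad
\cB_1(v)=\int_0^{\sigma_1}\log\frac{|1-\B e^{v-Ex}|}{1+e^{v-Ex}}\,dx,
\]
which vanish for strong contacts. Define
\begin{align*}
\cH(\rho,\ph)&=\int_0^1\big[(1-\rho)\ph-\log(1+e^\ph)\big]\,dx+\cB_0(\ph(0))+\cB_1(-\ph(1)),\\
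\cG(\rho,\ph)&=\int_0^1h(\ph'/E)\,dx+\cH(\rho,\ph),
\end{align*}
and
\begin{equation}\label{energy}
\cE(\rho)=\begin{cases}
\min_{\ph\in\cA}\cG(\rho,\ph)&\text{in the uphill regime},\\
\sup_{\ph\in\cA}\cG(\rho,\ph)&\text{in the fan and reverse regimes}.
\end{cases}
\end{equation}
The minimum is attained, because in the uphill regime $\cA$ is compact in the uniform norm and $\cG$ is lower semicontinuous. Every $\ph\in\cA$ is monotone with values between $\lambda_0$ and $\lambda_1$. So the supremum is finite by Jensen's inequality, and integration by parts gives $|\cE(\rho)-\cE(\tilde\rho)|\le C\|\rho-\tilde\rho\|_*$.

\begin{theorem}\label{thm1}
Assume \eqref{scaling}. Under $\mu_L$, the profile $\pi_\bt$ satisfies the large deviation principle in $\cM$ with speed $L$ and rate function
\[
I(\rho)=\int_0^1h(\rho)\,dx+\cE(\rho)-\min_{\tilde\rho\in\cM}\Big\{\int_0^1h(\tilde\rho)\,dx+\cE(\tilde\rho)\Big\}.
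\]
\end{theorem}

We obtain this from an estimate for the probability of every single configuration.

\begin{theorem}\label{thm2}
Assume \eqref{scaling} and let $Z_L=\sum_{\bt\in\Omega_L}e^{-L\cE(\pi_\bt)}$. Then, uniformly in $\bt\in\Omega_L$,
\[
\mu_L(\bt)=Z_L^{-1}\exp\big(-L\cE(\pi_\bt)+o(L)\big).
\]
\end{theorem}

Theorem \ref{thm2} is proved in Section \ref{sec:proofs}.

\begin{proof}[Proof of Theorem \ref{thm1}]
The measure $Z_L^{-1}e^{-L\cE(\pi_\bt)}$ is the uniform measure tilted by a bounded continuous function of $\pi_\bt$. By Mogulskii's theorem and Varadhan's lemma, it satisfies the large deviation principle with rate function $I$. A uniform factor $e^{o(L)}$ changes neither the upper nor the lower bound.
\end{proof}

\begin{remark}
The boundary terms can be checked against hydrodynamics. At a joint critical point of $\int h(\rho)+\cG(\rho,\ph)$ we have $\rho=e^\ph/(1+e^\ph)$. The Euler--Lagrange equation then says that $J=E\rho(1-\rho)-\rho'$ is constant. At weak contacts, varying the endpoint values of $\ph$ gives the Robin conditions $J=\kappa_0(\rho_0-\rho(0))=\kappa_1(\rho(1)-\rho_1)$.
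\end{remark}

\subsection{Lagrangian phase transitions}
In the fan and reverse regimes $\cE$ is convex. In the uphill regime it is concave, and we say that there is a \emph{transition at $\rho$} if $\cG(\rho,\cdot)$ has more than one minimizer in $\cA$.

For $\rho$ bounded away from $0$ and $1$, this means exactly that $I$ is not differentiable at $\rho$ in some bounded direction $g$. Indeed, if $\ph_r$ is a minimizer for $\rho+rg$, then
\[
-r\int g\ph_r\le\cE(\rho+rg)-\cE(\rho)\le-r\int g\ph_0 .
\]
Limits of minimizers are minimizers, so a unique minimizer gives a derivative at $r=0$. If there are two minimizers and $g$ is their difference, the upper bound holds with two different slopes, so there is no derivative.

Suppose now that both contacts are strong and $\rho_0<\rho_1$. The uphill regime is then $E\ge E_0$, where
\[
E_0=\lambda_1-\lambda_0=\log\frac{\rho_1(1-\rho_0)}{\rho_0(1-\rho_1)}
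\]
is the field at which the current vanishes.

\begin{theorem}\label{thm3}
Let both contacts be strong, and let $\rho_0<\rho_1$ and $E>E_0$.
\begin{enumerate}
\item[(i)] If $E\le\max\{4/(\rho_1-\rho_0),\,E_0+4\}$, there is no transition at any $\rho\in\cM$.
\item[(ii)] For every $\nu>0$ there is $C_\nu<\infty$ with the following property. If $\rho_0,\rho_1\in[\nu,1-\nu]$ and $E\ge 4/(\rho_1-\rho_0)+C_\nu$, there is a transition at some smooth profile with values in $(0,1)$.
\item[(iii)] Fix $\zeta>0$ and let $\rho_1=1-\rho_0$ and $E=E_0+4+\zeta$. Then there is a transition at such a profile for all sufficiently small $\rho_0$.
\end{enumerate}
\end{theorem}

Thus neither constant $4$ in (i) can be increased. We do not determine the exact threshold for fixed $\rho_0,\rho_1$.

\subsection{Comparison with earlier work}
For $q=1$ the rate function is due to \citet{DLS02}. Its version with weak contacts is due to \citet{DHS21} and \citet{BEL21}. For fixed $q<1$ it was found by \citet{DLS03}; see \citet{BZ24} and \citet{HY24} for proofs.

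For strong contacts, the functional $\cG$ is not new. In the fan and reverse regimes, \eqref{energy} is the formula of \citet{ED04} in the form given by \citet{BGL09}. (They fix the endpoint values of $\ph$. This does not change the supremum, since steep pieces near the endpoints cost arbitrarily little.) In the uphill regime it is the quasi-potential of \citet{BDGJL10,BDGJL11}, who also proved that transitions occur for all sufficiently large $E$. \citet{ABK14} explored these singularities numerically.

The quasi-potential is defined through the dynamical large deviations of \citet{BLM09}. For symmetric dynamics, \citet{BG04} and \citet{Far09} showed that it governs the stationary measure. One expects their arguments to extend to the WASEP with strong contacts, but we do not know a written proof. Our proof uses no dynamical large deviations. As far as we know, Theorems \ref{thm2} and \ref{thm3} are new, and for weak contacts so is the rate function itself.

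Several ingredients of the proof have close predecessors. Lemma \ref{lem1} applies the induction of \citet[Lemma 2.1]{Bry24} to the representation of \citet{ED04}. \citet{SY26} interpret that induction as a birth and death chain, and positivity of a related kind follows from the staircase tableaux of \citet{CW11}. The special parameters $abq^k=1$ are those of the finite-dimensional representations of \citet{MS97}, at which $\mu_L$ is a combination of shock measures \citep{JM07}. \citet{NS24} used stochastic monotonicity to compare other parameters with these; we need a comparison of individual probabilities instead. For $c=d=-q$, formula \eqref{Q} below is the path representation of \citet{BLD23}.

\section{Proofs}\label{sec:proofs}

We use the matrix ansatz of \citet{DEHP93} in the following form. Suppose that linear operators $X_0,X_1$, a vector $V$ and a linear functional $W$ satisfy
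\begin{equation}\label{ansatz}
\begin{gathered}
X_1X_0-qX_0X_1=(1-q)(X_0+X_1),\\
W(X_0+acX_1)=(1+a)(1+c)W,\qquad (X_1+bdX_0)V=(1+b)(1+d)V .
\end{gathered}
\end{equation}
Then $\bt\mapsto WX_{\tau_1}\cdots X_{\tau_L}V$ solves the balance equations of the process with rates \eqref{param}. Any solution of these equations is a multiple of $\mu_L$. Their coefficients are rational in $a$, so a rational function of $a$ that solves them for $0<a<1/b$ solves them at every $a>0$ where it is finite.

Write $c=-q^s$ and $d=-q^t$ with real $s,t>0$. By \eqref{param}, $s\log(1/q)\ge1-q^s=(1-q)/(\alpha(1+a))$, and similarly for $t$. Since the rates are bounded, \eqref{scaling} gives
\begin{equation}\label{scaling2}
L\log(1/q)\to E,\quad a\to\A,\quad b\to\B,\quad s/L\to\sigma_0,\quad t/L\to\sigma_1,\quad \liminf\min(s,t)>0 .
\end{equation}

For $0\le j\le n$ and $\tau\in\{0,1\}$, put $i=j+(1-\tau)s$ and
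\begin{equation}\label{kernel}
T_{n,\tau}z^j=z^{j-\tau}\Big[(1-q^{i})+(1-q^{i+t})z+bq^{i}(1-q^{n-j+\tau s+t})z+bq^{i+t}(1-q^{n-j+\tau s})z^2\Big].
\end{equation}
The four coefficients are nonnegative. The first vanishes when $(j,\tau)=(0,1)$, and the last vanishes when $(j,\tau)=(n,0)$. So $T_{n,\tau}$ extends to a linear map from polynomials of degree at most $n$ to polynomials of degree at most $n+1$.

\begin{lemma}\label{lem1}
The polynomial $N_\bt=T_{L-1,\tau_1}T_{L-2,\tau_2}\cdots T_{0,\tau_L}1$ has nonnegative coefficients and degree at most $L$. For all $a,b>0$, the probability $\mu_L(\bt)$ is proportional to $N_\bt(a)$, and
\begin{equation}\label{Nlower}
N_\bt(a)\ge\big(\min(1,a)\min(1,b)\big)^L\,(q^{s+t};q)_L .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{kernel}. The two middle coefficients there add up to
\[
1-q^{i+t}+b(q^i-q^{n+s+t})\ge\min(1,b)(1-q^{n+s+t}).
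\]
Keeping only these terms at each step gives \eqref{Nlower}.

Let $ab<1$. On functions analytic in $|z|<1/b$ define
\[
(Uf)(z)=(1-dz)f(qz),\qquad X_1=1+z^{-1}(1-U),\qquad X_0=1+z+cU,\qquad Wf=f(a).
\]
From $Uz=qzU$ we get $(X_1-1)(X_0-1)-q(X_0-1)(X_1-1)=1-q$, which is the first relation in \eqref{ansatz}. The second holds because the terms with $U$ cancel at $z=a$. The third is equivalent to $(1-bz)V(z)=(1-bcdz)V(qz)$. It holds for $V=V_0$, where
\[
V_n(z)=(bcdq^nz;q)_\infty/(bz;q)_\infty .
\]
Now $V_n(z)=(1-bcdq^nz)V_{n+1}(z)$ and $V_n(qz)=(1-bz)V_{n+1}(z)$. Therefore
\[
X_\tau[z^jV_n]=z^{j-\tau}\big[(1+z)(1-bq^{n+s+t}z)-q^i(1+q^tz)(1-bz)\big]V_{n+1}=(T_{n,\tau}z^j)\,V_{n+1}.
\]
Hence $WX_{\tau_1}\cdots X_{\tau_L}V=N_\bt(a)V_L(a)$. So $N_\bt(a)$ solves the balance equations for $a<1/b$, and then for all $a>0$. It is nonzero by \eqref{Nlower}.
\end{proof}

\begin{lemma}\label{lem2}
Let $(q,a,b,s,t)$ and $(q',a',b',s',t')$ be two sequences of parameters that satisfy \eqref{scaling2} with the same limits. Suppose that $|s-s'|\le1$ and $|t-t'|\le1$. Then their stationary distributions satisfy $\mu_L(\bt)=e^{o(L)}\mu_L'(\bt)$ uniformly in $\bt$.
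\end{lemma}

\begin{proof}
By \eqref{kernel}, $N_\bt(a)$ is a sum of at most $4^L$ positive terms. Each term is the product of a power $a^j$, $0\le j\le L$, and of $L$ factors $b^\iota q^x(1-q^y)$ with $\iota\in\{0,1\}$. Each of $x,y$ is an integer in $[0,L]$ plus one of $0,s,t,s+t$, and $y\neq0$. This description does not depend on the parameters, so the terms of $N_\bt(a)$ and $N'_\bt(a')$ correspond factor by factor.

We have $|x-x'|\le2$ and $|y-y'|\le2$, and $y,y'$ are bounded away from $0$. Also, $(1-e^{-v})/(1-e^{-v'})\le\max(1,v/v')$ for $v,v'>0$. Hence the ratio of corresponding factors is at most a constant $C$, and it is at most $1+o(1)$ when $y>\sqrt L$.

Call a factor small if $y\le\sqrt L$. All factors are bounded, and small factors are $O(L^{-1/2})$. So the terms with more than $L/\sqrt{\log L}$ small factors add up to at most
\[
\exp\big(-\tfrac12L\sqrt{\log L}+O(L)\big).
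\]
On the other hand, $1-q^{n+s+t}\ge(n+1)/(CL)$ for $0\le n<L$, so \eqref{Nlower} gives $N_\bt(a)\ge e^{-O(L)}$. For large $L$, those terms therefore make up at most half of $N_\bt(a)$.

Each remaining term is at most $C^{L/\sqrt{\log L}}(1+o(1))^L$ times its counterpart. Thus $N_\bt(a)\le e^{o(L)}N'_\bt(a')$. We exchange the two sequences and normalize.
\end{proof}

Next we describe $\mu_L$ when $s,t$ are positive integers. Let
\[
R_0(z)=\frac{(-z;q)_s}{(az;q)_s},\qquad R_1(z)=\frac{(-z;q)_t}{(bz;q)_t},\qquad g_\tau(z)=(1+z)z^{-\tau}.
\]
The partial fraction expansion of $R_0$ is
\[
R_0(z)=\mathrm{const}+\sum_{i=0}^{s-1}\frac{(-1)^iA_i}{1-aq^iz},\qquad
A_i=\frac{(-q^{-i}/a;q)_s}{\prod_{0\le l<s,\ l\ne i}|1-q^{l-i}|}>0 .
\]
Define $B_0,\dots,B_{t-1}$ in the same way from $R_1$. For $\be=(\eta_0,\dots,\eta_L)\in\{0,1\}^{L+1}$, let $|\be|$ be the sum of its entries.

\begin{lemma}\label{lem3}
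Let $s,t$ be positive integers and put $K=L+s+t-1$.
\begin{enumerate}
\item[(a)] If $abq^k=1$ for an integer $k\in[0,K]$, then $\mu_L(\bt)$ is proportional to
\begin{equation}\label{Sk}
S_k(\bt)=\sum_{\substack{0\le i<s,\ 0\le j<t,\ \be\\ i+|\be|+j=k}}A_iB_j\prod_{n=1}^Lg_{\tau_n}\big(aq^{i+\eta_0+\dots+\eta_{n-1}}\big).
\end{equation}
\item[(b)] Suppose that $ab<1$ and put $\varsigma=1$, or that $abq^K>1$ and put $\varsigma=-1$. Let $\ell_m,r_m$ be the absolute values of the coefficients of $z^m$ in $R_0,R_1$, expanded at $0$ if $\varsigma=1$ and at $\infty$ if $\varsigma=-1$. Then $\mu_L(\bt)$ is proportional to
\begin{equation}\label{Q}
Q(\bt)=\sum\ell_{m_0}r_{m_L}\prod_{n=0}^L|1-q^{m_n}| .
\end{equation}
The sum is over integers $m_0,\dots,m_L$ with $\varsigma m_n>0$ and $\xi_n:=\tau_n-(m_n-m_{n-1})\in\{0,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $ab<1$ first, and write $(\nabla f)(z)=f(z)-f(qz)$. On functions $f=\sum_{m\ge1}f_mz^m$ analytic in $|z|<1/b$ define
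\[
X_\tau f=\nabla(g_\tau f),\qquad V=\nabla R_1,\qquad Wf=\sum_{m\ge1}\ell_mf_m=\sum_{i<s}(-1)^iA_if(aq^i).
\]
We have $g_1(z)g_0(qz)=qg_0(z)g_1(qz)$ and $g_0g_1=g_0+g_1$. So
\[
g_1\nabla(g_0f)-qg_0\nabla(g_1f)=(1-q)(g_0+g_1)f,
\]
and applying $\nabla$ gives the first relation in \eqref{ansatz}. A direct computation gives
\[
\nabla R_1=(1+b)(1-q^t)\,z\,\frac{(-qz;q)_{t-1}}{(bz;q)_{t+1}},\qquad\text{so}\qquad
(g_1+bd\,g_0)\nabla R_1=(1+b)(1+d)R_1 .
\]
Applying $\nabla$ gives the third relation.

For the second relation, note that $Wf$ is the constant term of $R_0(1/z)f(z)$ in the annulus $a<|z|<1/b$. Since $g_0(1/z)=g_1(z)$, the number $W(X_0+acX_1)f$ is the constant term of
\[
\big((g_1+ac\,g_0)\nabla R_0\big)(1/z)\,f(z)=(1+a)(1+c)R_0(1/z)f(z).
\]
This proves \eqref{ansatz}.

Let $f_\bt=X_{\tau_1}\cdots X_{\tau_L}V$. Expanding the $L+1$ differences and the partial fractions of $R_1$, we obtain
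\begin{equation}\label{Psi}
\sum_{i<s}(-1)^iA_if_\bt(aq^i)=\sum_{k=0}^K\frac{(-1)^kS_k(\bt)}{1-abq^k}.
\end{equation}
This rational function of $a$ solves the balance equations. We multiply it by $1-abq^k$ and let $a\to q^{-k}/b$. Since $S_k>0$, this gives (a).

The coefficient of $z^m$ in $X_\tau f$ is $(1-q^m)(f_{m+\tau}+f_{m+\tau-1})$. Iterating this rule proves (b) for $\varsigma=1$.

If $abq^K>1$, all points $aq^i$ with $i<s$ lie beyond the poles of $f_\bt$, so we may expand $f_\bt$ at $\infty$. The same rule applies, and only negative powers occur. The coefficients of $R_0$ at $\infty$ all have sign $(-1)^s$, and those of $R_1$ have sign $(-1)^t$. For $m<0$, the coefficient of $z^m$ in $R_0$ is $-\sum_i(-1)^iA_i(aq^i)^m$. So the left side of \eqref{Psi} equals $\pm Q(\bt)$, with a sign that does not depend on $\bt$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
By Lemma \ref{lem2} we may round $s,t$ up to integers and take
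\[
q=e^{-\eps},\qquad \eps=E/(L+1),\qquad b=\B .
\]
In the fan and reverse regimes we take $a=\A$. Then Lemma \ref{lem3}(b) applies for large $L$. In the uphill regime we take
\[
a=q^{-k}/\B,\qquad k=\min\{\lfloor(\lambda_1-\lambda_0)/\eps\rfloor,K\}.
\]
Then $a\to\A$ and Lemma \ref{lem3}(a) applies.

Let $w_L$ be $Q$ or $S_k$, according to the regime. Since $\cM$ is compact and $\cE$ is continuous, it suffices to show that
\begin{equation}\label{goal}
L^{-1}\log w_L(\bt)\to-\cE(\rho)
\end{equation}
along every sequence of configurations with $L\to\infty$ and $\pi_\bt\to\rho$. We fix such a sequence and begin with two Riemann sum estimates.

For $\bu=(u_0,\dots,u_{L+1})$, let $\ph_\bu$ be the piecewise linear function with value $u_n$ at $n/(L+1)$. We have $-\log g_\tau(e^{-u})=(1-\tau)u-\log(1+e^u)$. Summation by parts shows that
\begin{equation}\label{bulk}
-\frac1L\sum_{n=1}^L\log g_{\tau_n}(e^{-u_n})=\int_0^1\big[(1-\rho)\ph_\bu-\log(1+e^{\ph_\bu})\big]dx+o(1),
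\end{equation}
uniformly over monotone $\bu$ with values in a bounded set.

Let $R_0^*(e^v)$ be $R_0(e^v)$ with those denominator factors $1-ae^vq^l$ omitted for which $|\log(ae^vq^l)|<\eps$. The function $\log|1-e^x|$ is locally integrable and is monotone on each side of $0$. Comparing sums with integrals, we get, uniformly for bounded $v$,
\begin{equation}\label{bdry}
-L^{-1}\log|R_0^*(e^v)|=\cB_0(v)+o(1).
\end{equation}
Note that $A_i=|R_0^*(q^{-i}/a)|$, and that $|R_0|\ge|R_0^*|$ for large $L$. The same statements hold for $R_1$, $B_j$ and $\cB_1$.

\subsubsection{Uphill regime}
To a term of \eqref{Sk} we attach the sequence
\[
u_n=-\log a+\eps(i+\eta_0+\dots+\eta_{n-1}).
\]
Then $u_{L+1}=\lambda_1-\eps j$. By \eqref{bulk} and \eqref{bdry}, the term equals $\exp(-L\cH(\rho,\ph_\bu)+o(L))$, uniformly over all terms. The derivative $\ph_\bu'/E$ is the profile of $\be$, and $\cH(\rho,\cdot)$ is continuous in the uniform norm.

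For the upper bound, note that $i$ takes $O(L)$ values, so it is enough to keep the value with the largest contribution. After passing to a subsequence, $u_0$ converges to some $v\in[\lambda_0,\lambda_0+E\sigma_0]$. Fix $\zeta>0$. The condition $0\le j<t$ implies, for large $L$, that $\ph=\ph_\bu$ satisfies
\[
-\zeta\le\lambda_1-\ph(1)\le E\sigma_1+\zeta .
\]
By Mogulskii's theorem and Varadhan's lemma, $\limsup L^{-1}\log S_k\le-\min\cG(\rho,\ph)$. Here the minimum is over $\ph$ with $\ph(0)=v$ and $0\le\ph'\le E$ that satisfy the last display. Let $\zeta\to0$. Compactness and lower semicontinuity give $\limsup L^{-1}\log S_k\le-\cE(\rho)$.

For the lower bound, let $\ph\in\cA$ be a minimizer. Choose integers $i\in[0,s-1]$, $m\in[0,L+1]$ and $j\in[0,t-1]$ with
\[
\eps i\to\ph(0)-\lambda_0,\qquad \eps m\to\ph(1)-\ph(0),\qquad \eps j\to\lambda_1-\ph(1).
\]
Since $0\le k\le K$, we can change them by $o(L)$ within their ranges so that $i+m+j=k$.

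By Mogulskii's theorem, at least $\exp(-L\int h(\ph'/E)-o(L))$ sequences $\be$ satisfy $\|\ph_\bu-\ph\|_\infty<\zeta$. In each of them we can flip at most $2\zeta/\eps$ entries to make $|\be|=m$. This moves $\ph_\bu$ by at most $2\zeta$. Each resulting sequence arises from at most $\sum_{l\le2\zeta/\eps}\binom{L+1}{l}$ of the original ones, and the exponential growth rate of this sum tends to $0$ with $\zeta$. Letting $L\to\infty$ and then $\zeta\to0$ gives $\liminf L^{-1}\log S_k\ge-\cG(\rho,\ph)$. This proves \eqref{goal}.

\subsubsection{Fan and reverse regimes}
For $\bu\in\mathbb R^{L+2}$ and $0\le n\le L$, put $p_n=(u_{n+1}-u_n)/\eps$ and
\[
\begin{array}{llll}
D_0=\lambda_0-u_0, & D_1=u_{L+1}-\lambda_1, & e_n=-p_n & \text{if }\varsigma=1,\\[2pt]
D_0=u_0-\lambda_0-\eps(s-1), & D_1=\lambda_1-\eps(t-1)-u_{L+1}, & e_n=p_n-1 & \text{if }\varsigma=-1 .
\end{array}
\]
The number $\Gamma=D_0+D_1+\eps\sum_ne_n$ does not depend on $\bu$, and it has a finite positive limit. Let $\cU$ be the open simplex on which $D_0$, $D_1$ and all $e_n$ are positive. Its elements are monotone sequences with values between $\lambda_0$ and $\lambda_1$. On $\cU$ define
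\[
G_L(\bu)=\sum_{n=0}^Lh(p_n)-\sum_{n=1}^L\log g_{\tau_n}(e^{-u_n})-\log|R_0(e^{u_0})|-\log|R_1(e^{-u_{L+1}})| .
\]
We claim that
\begin{equation}\label{claim}
\log Q(\bt)=-\max_\cU G_L+O(\sqrt L).
\end{equation}

\emph{Upper bound in \eqref{claim}.}
Given $\bu\in\cU$, take independent random variables $M_0,M_1,\xi_1,\dots,\xi_L$ with $\xi_n\in\{0,1\}$ and
\[
\mathbb P(M_0=m)=\frac{\ell_me^{mu_0}}{|R_0(e^{u_0})|},\qquad
\mathbb P(M_1=m)=\frac{r_me^{-mu_{L+1}}}{|R_1(e^{-u_{L+1}})|},\qquad
\mathbb P(\xi_n=1)=\frac1{1+e^{u_n}} .
\]
Put $m_0=M_0$ and $m_n=m_{n-1}+\tau_n-\xi_n$. Summation by parts gives
\[
\prod_{n=0}^Lq^{p_nm_n}=e^{m_0u_0-m_Lu_{L+1}}\prod_{n=1}^Le^{(\tau_n-\xi_n)u_n}.
\]
Consequently \eqref{Q} can be written as
\begin{equation}\label{tilt}
Q(\bt)=e^{-G_L(\bu)}\,\mathbb E\Big[\mathbf 1\{m_L=M_1,\ \varsigma m_n>0\text{ for all }n\}\prod_{n=0}^Le^{h(p_n)}|1-q^{m_n}|\,q^{-p_nm_n}\Big].
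\end{equation}
For $p<0$ and $0<y<1$, and also for $p>1$ and $y>1$, we have $e^{h(p)}|1-y|y^{-p}\le1$, with equality at $y=p/(p-1)$. Hence $Q(\bt)\le e^{-G_L(\bu)}$.

\emph{Lower bound in \eqref{claim}.}
The function $G_L$ tends to $-\infty$ when $D_0$ or $D_1$ tends to $0$. Moreover, $h(p_n)=(1+e_n)\log(1+e_n)-e_n\log e_n$ has slope $+\infty$ at $e_n=0$. So the maximum of $G_L$ is attained at a point $\bu\in\cU$, which we now fix.

Define real numbers $\bar m_n$ by $q^{\bar m_n}=p_n/(p_n-1)$. Then $h'(p_n)=-\eps\bar m_n$ and $\varsigma\bar m_n=\eps^{-1}\log(1+1/e_n)>0$. The equations $\partial G_L/\partial u_n=0$ read
\begin{equation}\label{means}
\bar m_0=\mathbb EM_0,\qquad \bar m_n-\bar m_{n-1}=\tau_n-\mathbb E\xi_n,\qquad \bar m_L=\mathbb EM_1 .
\end{equation}

By the product form of $R_0$, the variable $Y=\varsigma M_0$ is a sum of $s$ Bernoulli and $s$ geometric variables, all independent. The largest ratio among the geometric laws is $e^{-D_0}$. So the law of $Y$ is log-concave on $\{0,1,\dots\}$, and
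\begin{equation}\label{Y}
\mathbb EY\le s(1+1/D_0),\qquad \mathbb P(Y=m+1)\ge e^{-D_0}\,\mathbb P(Y=m).
\end{equation}
The same holds for $\varsigma M_1$, with $t$ and $D_1$.

It follows that $\max_n|\bar m_n|\le L^3$ for large $L$. Otherwise, along a subsequence, all $|\bar m_n|$ would exceed $L^3-L$ by \eqref{means}. Then $D_0$, $D_1$ and $\eps\sum e_n$ would all tend to $0$, and so would $\Gamma$.

A law on $\{0,1,\dots\}$ with mean $\mathbb EY$ has entropy at most $1+\log(1+\mathbb EY)$. Apply Jensen's inequality to the concave piecewise linear interpolation of $m\mapsto\log\mathbb P(Y=m)$. It shows that one of the two integers adjacent to $\mathbb EY$ has probability at least $e^{-1}(1+L^3)^{-1}$. By \eqref{Y},
\begin{equation}\label{point}
\mathbb P(Y=m)\ge e^{-O(\sqrt L)}\qquad\text{for integers }m\text{ with }1\le m-\mathbb EY\le4\sqrt L .
\end{equation}
Again the same holds for $\varsigma M_1$.

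Restrict the expectation in \eqref{tilt} to the event
\[
\varsigma M_0=\big\lceil|\bar m_0|+2\sqrt L\,\big\rceil,\qquad
\max_n\Big|\sum_{l\le n}(\xi_l-\mathbb E\xi_l)\Big|\le\sqrt L,\qquad M_1=m_L .
\]
By \eqref{means}, the first two conditions imply $1\le\varsigma(m_n-\bar m_n)\le4\sqrt L$ for all $n$. By Kolmogorov's inequality and \eqref{point}, the event has probability at least $e^{-O(\sqrt L)}$. On this event $|1-q^{m_n}|\ge|1-q^{\bar m_n}|$, so the product in \eqref{tilt} is at least
\[
\prod_nq^{-p_n(m_n-\bar m_n)}\ge\exp\big(-4\sqrt L\,|\lambda_1-\lambda_0|\big).
\]
This proves \eqref{claim}.

\emph{The limit of $L^{-1}\max G_L$.}
Fix a linear function $\psi\in\cA$ for which the three defining inequalities are strict, and write $\ph^\zeta=(1-\zeta)\ph+\zeta\psi$ for $0<\zeta<1$. Let $\ph$ be an element of $\cA$, or a function $\ph_\bu$ with $\bu\in\cU$. Concavity and nonnegativity of $h$ give
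\[
\int h\big((\ph^\zeta)'/E\big)\ge(1-\zeta)\int h(\ph'/E),
\]
and the last integral is uniformly bounded by Jensen's inequality. Hence
\begin{equation}\label{mix}
\cG(\rho,\ph^\zeta)\ge\cG(\rho,\ph)-\Delta(\zeta),
\end{equation}
where $\Delta(\zeta)\to0$ as $\zeta\to0$, uniformly in $\ph$ and $L$.

If $\ph\in\cA$, the values of $\ph^\zeta$ at the points $n/(L+1)$ form an element of $\cU$ for large $L$. For this element $D_0$ and $D_1$ stay away from $0$, so no factor is omitted in \eqref{bdry}. Jensen's inequality on each cell, \eqref{bulk} and \eqref{bdry} give $\liminf L^{-1}\max G_L\ge\cG(\rho,\ph^\zeta)$.

Conversely, \eqref{bulk} and \eqref{bdry} give $L^{-1}G_L(\bu)\le\cG(\rho,\ph_\bu)+o(1)$ uniformly on $\cU$. Also, $\ph_\bu^\zeta\in\cA$ for all $\bu\in\cU$ once $L$ is large. By \eqref{mix}, $\limsup L^{-1}\max G_L\le\cE(\rho)+\Delta(\zeta)$.

Letting $\zeta\to0$ in both bounds shows that $L^{-1}\max G_L\to\cE(\rho)$. Together with \eqref{claim}, this proves \eqref{goal} and Theorem \ref{thm2}. \qed

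\section{Proof of Theorem \ref{thm3}}

We stretch $[0,1]$ to $[0,E]$ and denote derivatives in the new variable by a dot. With $v=1-\rho$, the problem is to minimize
\begin{equation}\label{J}
\int_0^E\big[h(\dot\ph)+v\ph-\log(1+e^\ph)\big]\,dx,\qquad
0\le\dot\ph\le1,\quad \ph(0)=\lambda_0,\quad \ph(E)=\lambda_1 .
\end{equation}
Write $p=\dot\ph$, $F=e^\ph/(1+e^\ph)$ and $\chi=F(1-F)$. Thus $F$ increases from $\rho_0$ to $\rho_1$, and $\dot F=p\chi$.

The term $-\log(1+e^\ph)$ is concave, so it lies below its linearization at a minimizer. That minimizer therefore also minimizes the linearized functional. Up to a constant, the latter is $\int[h(p)+gp]$, with the fixed function $g(x)=\int_x^E(v-F)$. It is strictly convex in $p$. Under the constraint $\int p=E_0\in(0,E)$, its minimizer is given by $h'(p)=\mathrm{const}-g$. So every minimizer of \eqref{J} solves
\begin{equation}\label{EL}
\dot\ph=p=\frac{e^\theta}{1+e^\theta},\qquad \dot\theta=v-F .
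\end{equation}
This system is invariant under the \emph{reflection} that reverses $x$ and replaces $(\ph,\theta,v)$ by $(-\ph,\theta,1-v)$.

\subsection{Absence of transitions}
Solve \eqref{EL} with $\ph(0)=\lambda_0$ and a free initial value $\theta(0)$. Let $\psi$ and $\vartheta$ be the derivatives of $\ph$ and $\theta$ with respect to $\theta(0)$. Then
\[
\dot\psi=p(1-p)\vartheta,\qquad \dot\vartheta=-\chi\psi,\qquad \psi(0)=0,\quad\vartheta(0)=1 .
\]
We show, under the hypothesis of (i), that $\psi(E)>0$ for every solution with $\ph(E)=\lambda_1$. The function $\theta(0)\mapsto\ph(E)-\lambda_1$ then has positive derivative at each of its zeros. So it has at most one zero, and (i) follows.

Suppose instead that $\psi$ has a first zero $x_2\in(0,E]$. Then $\vartheta$ decreases strictly on $[0,x_2]$, and it vanishes at a point $x_1\in(0,x_2)$. On $(0,x_1]$ put
\[
\omega=\vartheta/\psi\ge0,\qquad z=F+p\omega\ge F .
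\]
Using $\dot p=p(1-p)(v-F)$, we find
\[
\dot\omega=-\chi-p(1-p)\omega^2,\qquad \dot z=(1-p)(z-F)(v-z).
\]
Since $v\ge0$, it follows that almost everywhere
\begin{equation}\label{z}
\frac d{dx}\frac1z\le(1-p)\frac{z-F}{z}<1-p .
\end{equation}
Now $1/z\to0$ as $x\to0$, and $z(x_1)=F(x_1)$. Hence
\begin{equation}\label{half1}
\frac1{F(x_1)}<\int_0^{x_1}(1-p)\,dx .
\end{equation}

For a second estimate, put
\[
w=\frac\omega\chi,\qquad \Phi=\frac1{F-\rho_0}-\frac1F-w .
\]
As $x\to0$ we have $F-\rho_0\sim\chi px$ and $w\sim1/(\chi p(1-p)x)$, so $\Phi\to-\infty$. Differentiation gives
\[
\dot\Phi=1+p\Big[(1-p)\chi w^2+(1-2F)w+\frac\chi{F^2}-\frac\chi{(F-\rho_0)^2}\Big].
\]
Where $\Phi>0$, we have
\[
\frac\chi{(F-\rho_0)^2}>\chi\Big(\frac1F+w\Big)^2=\frac\chi{F^2}+2(1-F)w+\chi w^2,
\]
and therefore $\dot\Phi<1-pw$. By \eqref{z}, the derivative of $1/z$ is less than $1$ and is at most $p\omega/F\le pw$. So $1/z+\max(\Phi,0)$ has derivative less than $1$ almost everywhere. This function starts from $0$ and equals $1/(F(x_1)-\rho_0)$ at $x_1$. Thus
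\begin{equation}\label{half2}
\frac1{F(x_1)-\rho_0}<x_1 .
\end{equation}

By reflection, with $(\psi,\vartheta)$ replaced by $(\psi,-\vartheta)$, the same arguments apply on $[x_1,x_2]$. Since $F(x_2)\le\rho_1$, they give
\[
\frac1{1-F(x_1)}<\int_{x_1}^{x_2}(1-p)\,dx,\qquad \frac1{\rho_1-F(x_1)}<x_2-x_1 .
\]
Add these inequalities to \eqref{half1} and \eqref{half2}, and use $1/y+1/y'\ge4/(y+y')$. We get
\[
4<\int_0^E(1-p)\,dx=E-E_0,\qquad \frac4{\rho_1-\rho_0}<E .
\]
This contradicts the hypothesis of (i).

\subsection{Existence of transitions}
Suppose that there is no transition at any of the smooth profiles
\[
\rho_{y,r}(x)=\big(1+e^{(x-y)/r}\big)^{-1},\qquad y\in[0,E],\quad r>0 .
\]
We derive a contradiction under the hypothesis of (ii) or (iii).

The unique minimizer depends continuously on $y$. Its value $F(y)$ equals $\rho_0$ for $y=0$ and $\rho_1$ for $y=E$. So for any fixed $f\in(\rho_0,\rho_1)$ there is $y=y(r)$ with $F(y)=f$. Let $r\to0$ along a subsequence. We obtain $y\in(0,E)$ and a minimizer of \eqref{J} for the step function $v=\mathbf 1_{(y,E]}$, with $F(y)=f$. For this minimizer put
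\[
p_*=p(y),\qquad J_-=\int_0^y\frac{1-p}p\,dx,\qquad J_+=\int_y^E\frac{1-p}p\,dx .
\]

By \eqref{EL}, $p$ is Lipschitz and bounded away from $0$ and $1$. We may therefore perturb $\ph$ in the direction $\psi=pg$, for any Lipschitz function $g$ vanishing at $0$ and $E$. The second variation is
\begin{align*}
\int_0^E\Big[\frac{\dot\psi^2}{p(1-p)}-\chi\psi^2\Big]dx
&=\int_0^E\Big[\frac{p\,\dot g^2}{1-p}+(v-F)\frac d{dx}(pg^2)-\chi p^2g^2\Big]dx\\
&=\int_0^E\frac{p\,\dot g^2}{1-p}\,dx-p_*g(y)^2 .
\end{align*}
Choose $g(y)=1$, with $\dot g$ proportional to $(1-p)/p$ on each side of $y$. Minimality gives
\begin{equation}\label{stable}
\frac1{J_-}+\frac1{J_+}\ge p_* .
\end{equation}

On $[0,y]$, the system \eqref{EL} shows that $(1-p)(1-F)$ is constant. Call this constant $1-k$, so that $k=f+p_*(1-f)$ and $k-F=p(1-F)$. Then
\[
\frac d{dx}\Big(x+\frac1{k-F}\Big)=\frac{k}{1-k}\cdot\frac{1-p}p .
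\]
Integrating, and using the reflection on $[y,E]$, we obtain
\begin{equation}\label{Jpm}
\frac1{J_-}=\frac{p_*}{1-p_*}\cdot\frac{f+p_*(1-f)}{1+p_*(1-f)Y_-},\qquad
\frac1{J_+}=\frac{p_*}{1-p_*}\cdot\frac{1-f+p_*f}{1+p_*fY_+},
\end{equation}
where
\[
Y_-=y-\frac1{f-\rho_0+p_*(1-f)},\qquad Y_+=E-y-\frac1{\rho_1-f+p_*f}.
\]

\subsubsection{Proof of (ii)}
Take $f=(\rho_0+\rho_1)/2$. Since $E\ge4/(\rho_1-\rho_0)$, we have
\[
|Y_\pm|\le E,\qquad Y_-+Y_+\ge E-\frac4{\rho_1-\rho_0}.
\]
By \eqref{EL}, $\theta(x)\ge\theta(y)+\nu|x-y|$. One of the intervals $[0,y]$ and $[y,E]$ has length at least $E/2$. Integrating $p$ over it gives
\[
2\log(1/\nu)\ge E_0\ge\nu^{-1}\log\big(1+p_*(e^{\nu E/2}-1)\big).
\]
So $p_*=O(e^{-\nu E/2})$, with a constant that depends only on $\nu$.

Substitute \eqref{Jpm} into \eqref{stable} and expand. For large $E$ we get
\[
1+p_*-p_*f(1-f)(Y_-+Y_+)+O(p_*^2E^2)\ge1-p_* .
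\]
Therefore
\[
f(1-f)\Big(E-\frac4{\rho_1-\rho_0}\Big)\le2+O\big(E^2e^{-\nu E/2}\big).
\]
This is false when $C_\nu$ is large enough.

\subsubsection{Proof of (iii)}
Take $f=1/2$. Since $\rho_1=1-\rho_0$, uniqueness for \eqref{EL} shows that the two pieces of the minimizer are reflections of each other. So $y=E/2$, and
\[
J_\pm\ge\int_0^y(1-p)\,dx=\frac{E-E_0}2=2+\frac\zeta2 .
\]
Then \eqref{stable} gives $p_*\le4/(4+\zeta)$. On the other hand, on $[0,y]$ we have
\[
1-p\ge(1-p)(1-F)=\frac{1-p_*}2,
\]
so $(1-p_*)E/4\le2+\zeta/2$. As $\rho_0\to0$ we have $E\to\infty$, and hence $p_*\to1$. This contradiction completes the proof of Theorem \ref{thm3}. \qed

\begin{thebibliography}{99}

\bibitem[Aminov et al.(2014)]{ABK14}
A. Aminov, G. Bunin and Y. Kafri. Singularities in large deviation functionals of bulk-driven transport models. \emph{J. Stat. Mech.}, P08017, 2014.

\bibitem[Barraquand and Le Doussal(2023)]{BLD23}
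G. Barraquand and P. Le Doussal. Stationary measures of the KPZ equation on an interval from Enaud--Derrida's matrix product ansatz representation. \emph{J. Phys. A} 56, 144003, 2023.

\bibitem[Bertini et al.(2010)]{BDGJL10}
L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio and C. Landim. Lagrangian phase transitions in nonequilibrium thermodynamic systems. \emph{J. Stat. Mech.}, L11001, 2010.

\bibitem[Bertini et al.(2011)]{BDGJL11}
L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio and C. Landim. Action functional and quasi-potential for the Burgers equation in a bounded interval. \emph{Comm. Pure Appl. Math.} 64, 649--696, 2011.

\bibitem[Bertini, Gabrielli and Landim(2009)]{BGL09}
L. Bertini, D. Gabrielli and C. Landim. Strong asymmetric limit of the quasi-potential of the boundary driven weakly asymmetric exclusion process. \emph{Comm. Math. Phys.} 289, 311--334, 2009.

\bibitem[Bertini, Landim and Mourragui(2009)]{BLM09}
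L. Bertini, C. Landim and M. Mourragui. Dynamical large deviations for the boundary driven weakly asymmetric exclusion process. \emph{Ann. Probab.} 37, 2357--2403, 2009.

\bibitem[Bodineau and Giacomin(2004)]{BG04}
T. Bodineau and G. Giacomin. From dynamic to static large deviations in boundary driven exclusion particle systems. \emph{Stochastic Process. Appl.} 110, 67--81, 2004.

\bibitem[Bouley et al.(2021)]{BEL21}
A. Bouley, C. Erignoux and C. Landim. Steady state large deviations for one-dimensional, symmetric exclusion processes in weak contact with reservoirs. arXiv preprint, 2021.

\bibitem[Bryc(2024)]{Bry24}
W. Bryc. Stationary distribution of open asymmetric simple exclusion processes on an interval as a marginal of a two-layer ensemble. arXiv preprint, 2024.

\bibitem[Bryc and Zatitskii(2024)]{BZ24}
W. Bryc and P. Zatitskii. A two-line representation of stationary measure for open TASEP. \emph{Electron. J. Probab.} 29, 2024.

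\bibitem[Corteel and Williams(2011)]{CW11}
S. Corteel and L. K. Williams. Tableaux combinatorics for the asymmetric exclusion process and Askey--Wilson polynomials. \emph{Duke Math. J.} 159, 385--415, 2011.

\bibitem[Dembo and Zeitouni(1998)]{DZ98}
A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd edition. Springer, 1998.

\bibitem[Derrida et al.(1993)]{DEHP93}
B. Derrida, M. R. Evans, V. Hakim and V. Pasquier. Exact solution of a 1D asymmetric exclusion model using a matrix formulation. \emph{J. Phys. A} 26, 1493--1517, 1993.

\bibitem[Derrida et al.(2021)]{DHS21}
B. Derrida, O. Hirschberg and T. Sadhu. Large deviations in the symmetric simple exclusion process with slow boundaries. \emph{J. Stat. Phys.} 182, 2021.

\bibitem[Derrida et al.(2002)]{DLS02}
B. Derrida, J. L. Lebowitz and E. R. Speer. Large deviation of the density profile in the steady state of the open symmetric simple exclusion process. \emph{J. Stat. Phys.} 107, 599--634, 2002.

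\bibitem[Derrida et al.(2003)]{DLS03}
B. Derrida, J. L. Lebowitz and E. R. Speer. Exact large deviation functional of a stationary open driven diffusive system: the asymmetric exclusion process. \emph{J. Stat. Phys.} 110, 775--810, 2003.

\bibitem[Enaud and Derrida(2004)]{ED04}
C. Enaud and B. Derrida. Large deviation functional of the weakly asymmetric exclusion process. \emph{J. Stat. Phys.} 114, 537--562, 2004.

\bibitem[Farfan(2009)]{Far09}
J. Farfan. Static large deviations of boundary driven exclusion processes. arXiv preprint, 2009.

\bibitem[Hegde and Yang(2024)]{HY24}
M. Hegde and Z. Yang. Large deviation principle for the stationary measures of open asymmetric simple exclusion processes. arXiv preprint, 2024.

\bibitem[Jafarpour and Masharian(2007)]{JM07}
F. H. Jafarpour and S. R. Masharian. Matrix product steady states as superposition of product shock measures in 1D driven systems. \emph{J. Stat. Mech.}, P10013, 2007.

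\bibitem[Mallick and Sandow(1997)]{MS97}
K. Mallick and S. Sandow. Finite-dimensional representations of the quadratic algebra: applications to the exclusion process. \emph{J. Phys. A} 30, 4513--4526, 1997.

\bibitem[Nestoridi and Schmid(2024)]{NS24}
E. Nestoridi and D. Schmid. Approximating the stationary distribution of the ASEP with open boundaries. \emph{Comm. Math. Phys.} 405, 2024.

\bibitem[Schmid and Yang(2026)]{SY26}
D. Schmid and Z. Yang. Sharp approximations for the stationary measures of the open ASEP I: The shock region. arXiv:2610.37639, 2026.

\end{thebibliography}

\end{document}
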